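\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\numberwithin{equation}{section}

\begin{document}

\title{Regular tensor products without locally finite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kurosh problem for von Neumann regular tensor products. By a theorem of Menal, one factor of a regular tensor product of two algebras is algebraic, and it is classical that $A$ is locally finite if $A\otimes A^{op}$ is regular. We show that over every field there are finitely generated, infinite dimensional, central simple algebras $A_1,A_2,\ldots$ whose tensor product is regular. Furthermore, over every countable algebraically closed field we construct an algebra $A$ which is not locally finite although $A\otimes A$ is regular.
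\end{abstract}

\maketitle

\section{Introduction}

A ring $R$ is (von Neumann) regular if $a\in aRa$ for every $a\in R$ or, equivalently, if all $R$-modules are flat \cite{Goodearl}. This property seldom survives tensor products over a field $K$: already $K(t)\otimes_K K(t)$ is a domain which is not a field. In the standard examples of regular tensor products, one factor is a directed union of finite dimensional separable algebras. In particular that factor is locally finite, i.e. its finitely generated subalgebras are finite dimensional.

Results in the converse direction go back to the homological study of infinite dimensional algebras by A. Rosenberg and D. Zelinsky \cite{RZ} and by O. Villamayor \cite{Vil}. A classical argument, which we recall in Lemma~\ref{enveloping}, shows that $A$ is locally finite whenever $A\otimes_K A^{op}$ is regular. For two unrelated factors P. Menal proved in 1981 that if $A\otimes_K B$ is regular, then $A$ and $B$ are regular and one of them is algebraic \cite{Menal} (see also \cite{Faith}). These two results leave open the following question.

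\medskip
{\it If $A\otimes_K B$ is regular, must one of $A$ and $B$ be locally finite? Is this so at least when $A=B$?}
\medskip

The gap between algebraic and locally finite algebras is the subject of the Kurosh problem. E. Golod constructed finitely generated nil algebras of infinite dimension \cite{Golod}. Nil examples of polynomial growth were found in \cite{LS}, and primitive algebraic ones in \cite{BSS}. The recent preprint \cite{OAI} gives a division algebra of characteristic zero which is algebraic but not locally finite over its centre. For tensor products, E. Puczy\l owski asked whether $A$ is locally nilpotent when $A\otimes_K A$ is nil, which is true over ordered fields. A. Smoktunowicz answered this in \cite{Sm}, the work closest to ours: over an algebraically closed field there is a finitely generated, infinite dimensional graded algebra $A$ for which both $A\otimes_K A$ and $A\otimes_K A^{op}$ are nil. Regularity is more restrictive, since the analogous statement for $A\otimes_K A^{op}$ is false.

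We show that both parts of the question have a negative answer.

\medskip
{\bf Theorem A} {\it Let $K$ be any field. There are infinite dimensional central simple $K$-algebras $A_1,A_2,\ldots$, each generated by three elements, such that
$$L\otimes_K A_1\otimes_K\cdots\otimes_K A_m$$
is a simple, regular and algebraic $L$-algebra for every $m\geq 1$ and every field extension $L$ of $K$.}
\medskip

Thus ``algebraic'' cannot be replaced by ``locally finite'' in Menal's theorem over any field, even if both factors are algebraic. Theorem A has the following homological consequence.

\medskip
{\bf Corollary B} {\it The finitely generated algebra $A_1\otimes_K\cdots\otimes_K A_m$ has global dimension one after every extension of scalars, whereas its Hochschild dimension is at least $m$.}
\medskip

If $K$ is formally real, the factors in Theorem A cannot be chosen equal (see Remark~\ref{real}). For other fields the tensor square can behave quite differently from $A\otimes_K A^{op}$.

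\medskip
{\bf Theorem C} {\it Let $K$ be a countable algebraically closed field. There is a simple $K$-algebra $A$ of countable dimension such that $A\otimes_K A$ is regular and $A$ is not locally finite.}
\medskip

We do not claim that the algebra in Theorem C is finitely generated, and our proof does not decide the following.

\medskip
{\bf Question D} {\it Is there an algebra which is not locally finite and all of whose tensor powers are regular?}
\medskip

Our algebras are direct limits of matrix algebras over a free algebra, and we make one element of the tensor product regular at a time. We expand the element around a tuple of finite dimensional representations at which its normalized rank is as large as possible, and then impose relations which make a certain matrix nilpotent. Gaussian elimination leaves a Schur complement, which vanishes by maximality. This is explained in Section~\ref{sec:rank}. Theorem A and Corollary B are deduced in Section~\ref{sec:app} from a nilpotency theorem proved in Section~\ref{sec:nil}. For the tensor square both representations have to be the same, and the rank need not be maximal, as the element $x\otimes1-1\otimes x$ shows. We deal with this in Sections~\ref{sec:graded} and \ref{sec:square}.

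Two ingredients have close predecessors. Lemma~\ref{maximal} belongs to the theory of multipartite rational functions, developed in characteristic zero by I. Klep, V. Vinnikov and J. Vol\v{c}i\v{c} \cite{KVV}. Killing high powers of an element by linear conditions on long blocks of letters is a technique of \cite{LS}, and the use of quadratic conditions for tensor squares comes from \cite{Sm}. We prove the versions that we need.

\section{Notation and preliminary results}

\subsection{Substitutions}

From now on algebras and homomorphisms are unital. We fix a field $k$, write $\otimes$ for $\otimes_k$, and set
$$F=k\langle x_1,x_2,x_3\rangle=\oplus_{d\geq0}F_d,\qquad F_+=\oplus_{d\geq1}F_d .$$
Let $\Omega$ be a field containing $k$ and let $T_m=\Omega\otimes F^{\otimes m}$. The constant term of a matrix over $T_m$ is obtained by sending all the variables to zero. Two matrices $f,g$ are {\it equivalent} if $g=pfq$ with $p,q$ invertible. A matrix over $T_m$ is {\it split} if it is equivalent to a matrix over $\Omega$.

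\begin{definition}
A {\bf substitution} is a homomorphism $\pi:F\to\End(V)\otimes F$, where $V$ is a non-zero finite dimensional $k$-space. It is called

1) {\bf cyclic} of period $n$, if $V=\oplus_{i\in\Z/n}V_i$ and $\pi(x_a)V_i\subseteq V_{i+1}\otimes F$ for all $a,i$;

2) {\bf $e$-surjective}, where $e\geq1$, if it maps $\oplus_{d\equiv j\ ({\rm mod}\ e)}F_d$ onto $\End(V)\otimes F$ for every $j$;

3) {\bf full}, if $(\lambda\otimes id)\pi:F\to F$ is surjective for some linear functional $\lambda$ on $\End(V)$.
\end{definition}

We identify $\End(V)\otimes F$ with a matrix algebra over $F$, acting on the right $F$-module $V\otimes F$. The composite $\pi'\pi$ is obtained by applying $\pi'$ to the entries. A composite of surjective substitutions is surjective, and it is $e$-surjective if the one applied first is. A tuple $\pi=(\pi_1,\ldots,\pi_m)$ of substitutions sends a matrix $f$ over $T_m$ to a larger matrix $\pi(f)$ over $T_m$. This operation respects sums, products and identity matrices, so it preserves equivalence and split matrices.

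We shall use the following observation several times: if $Y$ is a finite dimensional $k$-subspace of $M_s(\Omega)$, then $\dim_k Y^L$ is bounded by a polynomial in $L$. This holds because $\Omega$ is commutative.

\subsection{Schur complements}

A {\it reflexive inverse} of a matrix $g_0$ over a field is a matrix $Q$ such that $g_0Qg_0=g_0$ and $Qg_0Q=Q$. One always exists.

\begin{lemma}\label{schur}
Let $g=g_0+g_1$ be a square matrix over an $\Omega$-algebra, where $g_0$ is a matrix over $\Omega$ of rank $t$ with reflexive inverse $Q$. If $Qg_1$ is nilpotent, then $g$ is equivalent to $I_t\oplus S$, where
\begin{equation}\label{series}
S=\sum_{j\geq0}(-1)^j(1-g_0Q)\,g_1(Qg_1)^j
\end{equation}
is viewed as a map from $\Ker g_0$ to $\Ker Q$, with scalars extended to the algebra.
\end{lemma}

\begin{proof}
In suitable bases $g_0=Q=I_t\oplus0$. Write $g_1=\left(\begin{smallmatrix}h&b\\c&d\end{smallmatrix}\right)$. Then $h$ is nilpotent, so $g$ is equivalent to $I_t\oplus(d-c(1+h)^{-1}b)$. Expanding the inverse gives \eqref{series}.
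\end{proof}

\subsection{The enveloping algebra}

The next fact is classical (compare \cite{RZ}, \cite{Vil}). We need it only for Corollary B.

\begin{lemma}\label{enveloping}
If $A$ is flat over $A\otimes A^{op}$, in particular if $A\otimes A^{op}$ is regular, then $A$ is locally finite.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_d\in A$. By flatness there is $\sum_j u_j\otimes v_j$ such that $\sum_j u_jv_j=1$ and $\sum_j a_iu_j\otimes v_j=\sum_j u_j\otimes v_ja_i$ for all $i$. We may take the $v_j$ linearly independent. Then the span of the $u_j$ is a left module over the subalgebra generated by the $a_i$, and it is faithful because $\sum_j u_jv_j=1$.
\end{proof}

\section{Representations of maximal rank}\label{sec:rank}

In this section $\Omega$ contains an algebraic closure $\bar k$ of $k$, and $f\in M_r(T_m)$. Let $\rho=(\rho_1,\ldots,\rho_m)$ be a tuple of representations $\rho_i:F\to M_{N_i}(\bar k)$. Evaluating $f$ by Kronecker products we obtain a matrix $f(\rho)$ over $\Omega$, and we set
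$$\rk_\rho f=\frac{\rank f(\rho)}{N_1\cdots N_m}.$$
We call $\rho$ {\it maximal} for $f$ if $\rk_\rho f\geq\rk_{\rho'}f$ for all tuples $\rho'$, of all dimensions. Representations over $k$ are also regarded as representations over $\bar k$.

\begin{lemma}\label{maximal}
Maximal tuples exist. Moreover, for some $N\geq2$ the maximal tuples of $N$-dimensional representations form a non-empty Zariski open subset of $M_N(\bar k)^{3m}$.
\end{lemma}

\begin{proof}
Fix distinct primes $p_1,\ldots,p_m$, and suppose first that $N_i$ is a power of $p_i$. Let $\xi^{(i)}$ be independent triples of generic $N_i\times N_i$ matrices. By Amitsur's theorem \cite[Thm.~3.2.6]{Rowen}, the $\Omega$-algebra generated by $\xi^{(i)}$ has a ring of central quotients $D_i$ which is a division algebra of degree $N_i$, with centre $Z_i\subseteq\Omega(\xi^{(i)})$. Let $Z$ be the compositum of the $Z_i$ in $\Omega(\xi)$. It lies in a purely transcendental extension of $Z_i$, so $D_i\otimes_{Z_i}Z$ is a division algebra. The degrees being coprime, the tensor product $D$ of these algebras over $Z$ is a division algebra.

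The generic value of $f$ is a matrix over $D$, hence it is equivalent to some $I_t\oplus0$. Thus the generic normalized rank is an integer $t\leq r$. It is attained over the infinite field $\bar k$. Let $t_0$ be the largest integer obtained in this way.

Now let $\rho$ have arbitrary dimensions $n_i$. The sum of $\lfloor N_i/n_i\rfloor$ copies of $\rho_i$ can be completed to a representation of dimension $N_i$ by adding one-dimensional summands. Letting the prime powers $N_i$ tend to infinity we get $\rk_\rho f\leq t_0$. So maximal tuples exist, and taking multiples we can make their dimensions equal. Openness follows by expanding the minors of $f(\rho)$ in a basis of $\Omega$ over $\bar k$.
\end{proof}

\begin{theorem}\label{splitting}
Let $\varphi$ be a tuple of substitutions whose constant terms form a maximal tuple $\rho$ for $f$. Write $\varphi(f)=g_0+g_1$, where $g_0=f(\rho)$, and let $Q$ be a reflexive inverse of $g_0$. If $\pi$ is a tuple of substitutions such that $\pi(Qg_1)$ is nilpotent, then $\pi\varphi(f)$ is split.
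\end{theorem}

\begin{proof}
By Lemma~\ref{schur}, $\pi\varphi(f)$ is equivalent to $I_t\oplus S$, where $t=\rank\pi(g_0)$. Let $\tau$ be a tuple of finite dimensional representations of $F$. Then $\tau\pi\varphi$ is again such a tuple. If $n$ is the product of its dimensions, then
$$\rk_{\tau\pi\varphi}f=\rk_\rho f+\frac{\rank S(\tau)}{n}.$$
By maximality $S(\tau)=0$. Taking for each $\tau_i$ the regular representation of $F/F_+^d$, with $d$ larger than the degree of $S$, we obtain $S=0$.
\end{proof}

To obtain finitely generated algebras we need maximal tuples with large images.

\begin{lemma}\label{generation}
Let $k$ be a prime field and let $N$ be as in Lemma~\ref{maximal}. There are finite cyclic extensions $k_i$ of $k$ and homomorphisms $\rho_i:F\to M_N(k_i)$ such that $\rho_i(x_1)$ and $\rho_i(x_2)$ generate $M_N(k_i)$ as a $k$-algebra, and the representations of $F$ on the $k$-spaces $k_i^N$ form a maximal tuple.
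\end{lemma}

\begin{proof}
Let $\mathcal O$ be the open set from Lemma~\ref{maximal}. It is invariant under conjugation in each of the $m$ factors. If $k=\mathbb Q$ we take $k_i=k$, since rational points are dense and generating pairs of matrices form a non-empty open set.

Let $k$ be finite. We first show that a non-empty open conjugation invariant set $\mathcal U\subseteq M_N(\bar k)^3$ contains a triple $(X_1,X_2,X_3)$, defined over a finite field $k'$, such that $X_1,X_2$ generate the $k$-algebra $M_N(k')$. Diagonalizable matrices are dense, so $\mathcal U$ contains a triple in which $X_1$ is diagonal and no entry of $X_2$ is zero. Fix $X_2,X_3$ and let $k'$ be a finite field containing their entries. Consider the diagonal matrices $X_1$ over $k'$ for which the triple lies in $\mathcal U$ and whose diagonal entries are pairwise non-conjugate generators of $k'$ over $k$. Their proportion tends to one as $k'$ grows. For such a matrix $k[X_1]$ consists of all diagonal matrices over $k'$, and the assertion follows.

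The set $\mathcal O$ has finitely many Galois conjugates. Intersecting them, we may assume that it is Galois invariant. Choose $\rho_1$ as above in the projection of $\mathcal O$ to the first factor. The intersection of the fibres of $\mathcal O$ over the Galois conjugates of $\rho_1$ is again non-empty, open, and invariant under conjugation and under the Galois group. Continuing, we obtain $\rho_1,\ldots,\rho_m$ such that every tuple of their Galois conjugates lies in $\mathcal O$. Over $\bar k$ the representation on the $k$-space $k_i^N$ is the sum of the Galois conjugates of $\rho_i$, so the resulting tuple is maximal.
\end{proof}

\section{Applications: the algebras $A_i$}\label{sec:app}

The following result will be proved in Section~\ref{sec:nil}.

\begin{theorem}\label{nil}
Let $h$ be a square matrix over $T_m$ with zero constant term and let $e\geq1$. There is a tuple $\pi$ of $e$-surjective substitutions such that $\pi(h)$ is nilpotent.
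\end{theorem}

In the rest of this section $k$ is a prime field and $\Omega$ is a countable algebraically closed field of infinite transcendence degree over $k$.

\begin{prop}\label{step}
For every square matrix $f$ over $T_m$ there is a tuple $\psi$ of surjective substitutions, on spaces of dimension at least two, such that $\psi(f)$ is split.
\end{prop}

\begin{proof}
Take $k_i$ and $\rho_i$ from Lemma~\ref{generation}. Let $\sigma_i$ be a generator of the Galois group of $k_i/k$, acting coordinatewise on $k_i^N$. It commutes with the matrix units $E_{pq}$. Define $\varphi_i:F\to\End_k(k_i^N)\otimes F$ by $\varphi_i(x_a)=\rho_i(x_a)\otimes1$ for $a=1,2$ and
$$\varphi_i(x_3)=\rho_i(x_3)\otimes1+\sigma_iE_{11}\otimes x_1+\sigma_iE_{12}\otimes x_2+\sigma_iE_{21}\otimes x_3 .$$
The image of $\varphi_i$ contains $M_N(k_i)\otimes1$, hence the elements $\sigma_i\otimes x_a$, and hence $M_N(k_i)\sigma_i^d\otimes F_d$ for all $d$. Let $e=\prod_i[k_i:k]$. Since
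$$\End_k(k_i^N)=\sum_{0\leq j<e}M_N(k_i)\sigma_i^j,$$
the composite $\pi_i\varphi_i$ is surjective whenever $\pi_i$ is $e$-surjective.

Now apply Theorem~\ref{nil} to the matrix $Qg_1$ of Theorem~\ref{splitting}, and set $\psi=\pi\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $k$ be the prime field of $K$. Enumerate the elements $f_1,f_2,\ldots$ of $\bigcup_mT_m$, where $T_m$ is identified with $T_m\otimes1\subseteq T_{m+1}$. For each $i$ we construct a sequence of surjections
$$F\to M_{n_{i,1}}(F)\to M_{n_{i,2}}(F)\to\cdots.$$
At stage $j$ choose $m\geq j$ with $f_j\in T_m$. The image of $f_j$ under the maps already constructed is a matrix over $T_m$. We apply the substitutions given by Proposition~\ref{step} for this matrix in the first $m$ sequences, and identity maps in the others.

Let $C_i$ be the direct limit of the $i$-th sequence. It is a non-zero quotient of $F$ containing matrix algebras of unbounded size, so it is three-generated and infinite dimensional. Let $P=\bigotimes_{i\geq1}C_i$. Every element of $\Omega\otimes P$ has the form $pcq$, where $p,q$ are units and $c$ lies in a unital subalgebra isomorphic to a matrix algebra over $\Omega$. Hence $\Omega\otimes P$ is regular and simple.

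If a tensor product $R\otimes_L R'$ of non-zero algebras over a field $L$ is regular and simple, then so is $R$. Simplicity is clear, and regularity follows by applying to the equation $aya=a$ a linear functional on $R'$ which sends $1$ to $1$. Every finitely generated field extension $L$ of $k$ embeds in $\Omega$, so
$$R_L=L\otimes C_1\otimes\cdots\otimes C_m$$
and all $L\otimes C_i$ are regular and simple. Passing to directed unions, the same holds for every field $L\supseteq k$. Put $A_i=K\otimes C_i$. Its centre $Z$ is a field. The centre $Z\otimes_KZ$ of the simple algebra $Z\otimes_KA_i$ is also a field, and so $Z=K$.

Finally, let $a\in R_L$. The element $1-ta$ of the regular ring $R_{L(t)}\subseteq R_L((t))$ is not a zero divisor, so it is a unit of $R_{L(t)}$. Thus $\sum_j t^ja^j\in L(t)\otimes_LY$ for a finite dimensional subspace $Y$ of $R_L$. All powers of $a$ then lie in $Y$, and $a$ is algebraic.
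\end{proof}

\begin{proof}[Proof of Corollary B]
Every one-sided ideal of the regular ring $R_L$ is countably generated, hence projective \cite[Ch.~2]{Goodearl}. The ring is not semisimple, since it contains arbitrarily large families of non-zero orthogonal idempotents. So its global dimension is one. By Lemma~\ref{enveloping} there are $A_i$-bimodules $M_i$ with $H_1(A_i,M_i)\neq0$. By the K\"unneth formula $H_m(\bigotimes_iA_i,\bigotimes_iM_i)\neq0$, the tensor products being over $K$.
\end{proof}

\begin{rmk}\label{real}
\rm If $K$ is formally real and $A\otimes_KA$ is algebraic, then $A$ is locally finite, by the positivity argument known for nil algebras. Indeed, the powers of $\sum_{i=1}^d a_i\otimes a_i$ are the sums $\sum_w w\otimes w$ over the words $w$ of a given length in the $a_i$. They lie in $Y\otimes_KY$ for a finite dimensional subspace $Y$. A functional $\lambda$ vanishing on $Y$ satisfies $\sum_w\lambda(w)^2=0$, and so all the words lie in $Y$.
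\end{rmk}

\section{Proof of Theorem \ref{nil}}\label{sec:nil}

In this section $k$ and $\Omega$ are arbitrary.

\subsection{Linear conditions for nilpotency}

\begin{lemma}\label{window}
Let $R$ be a $k$-algebra and let $h=\sum_{1\leq|w|\leq c}r_w\otimes w\in R\otimes F_+$, where $w$ runs over words. Let $Y$ be the span of $1$ and the $r_w$. For every $L\geq c$ there is a subspace $Z\subseteq F_L$ with
$$\dim Z\leq 9^c(L+1)\dim Y^L$$
such that $(id\otimes\pi)(h)$ is nilpotent for every cyclic substitution $\pi$ with $\pi(Z)V_0=0$.
\end{lemma}

\begin{proof}
Consider the components of degree $L$ of the elements $(1\otimes\alpha)h^j(1\otimes\beta)$, where $0\leq j\leq L$ and $\alpha,\beta$ are words of length less than $c$. They lie in $Y^L\otimes F_L$. Let $Z$ be the smallest subspace such that they all lie in $R\otimes Z$. It satisfies the stated bound.

We claim that for $d\geq i+L$ the component of degree $d$ of any power of $h$ lies in
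\begin{equation}\label{middle}
R\otimes F_{d-i-L}\,Z\,F_i .
\end{equation}
Expand the power as a sum of products of the terms $r_w\otimes w$, and mark the $L$ letters which have exactly $i$ letters to their right. Group the products according to the factors which are not completely marked and the number $j$ of factors which are. At most two factors are partially marked. Call their marked parts $\alpha$ and $\beta$. Summing within a group, the completely marked factors add up to a homogeneous component of $h^j$. So the marked part contributes the component of degree $L$ of $(1\otimes\alpha)h^j(1\otimes\beta)$, which proves the claim.

Let $\pi$ have period $n$ and $0\leq i<n$. Then $\pi(F_i)V_{-i}\subseteq V_0\otimes F$, so the elements of \eqref{middle} annihilate $V_{-i}$. All components of $h^{n+L}$ have degree at least $n+L$, and therefore $(id\otimes\pi)(h^{n+L})=0$.
\end{proof}

\subsection{The substitutions $\pi_M$}\label{sub:trie}

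Let $\ell\geq3$ and $n=2\ell+3$. In this subsection $v,w$ denote words in $x_1,x_2$, and $1$ is the empty word. Let $M=(M_{v,w})$ be an invertible matrix over $F$, indexed by the words of length $\ell$, whose entries span $k+F_1$. Let $V$ have the basis
$$p_w,\ s_w\quad(|w|\leq\ell),\qquad o,$$
with $\deg p_w=|w|$, $\deg s_w=2\ell+1-|w|$ and $\deg o=2\ell+2$. We define a cyclic substitution $\pi_M$ of period $n$ by the following actions:
$$x_ap_w=p_{x_aw},\qquad x_as_{wx_a}=s_w\qquad(a=1,2,\ |w|<\ell),$$
$$x_3p_w=\sum_{|v|=\ell}s_v\otimes M_{v,w}\quad(|w|=\ell),\qquad x_3s_1=o,\qquad x_3o=p_1 .$$
In all other cases a generator annihilates a basis vector. Variables occur only in the map from $V_\ell$ to $V_{\ell+1}$, so
\begin{equation}\label{slow}
\pi_M(F_{\leq d})\subseteq\End(V)\otimes F_{\leq d/n+1}.
\end{equation}

\begin{lemma}\label{onto}
If $e$ is coprime to $n$, then $\pi_M$ is $e$-surjective.
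\end{lemma}

\begin{proof}
Write $\pi=\pi_M$ and $R=\pi(F)$. We have $\pi(x_3^2)=E\otimes1$, where $E$ is the matrix unit sending $s_1$ to $p_1$. For $|v|=|w|=\ell$ and $y,y'\in F$,
\begin{equation}\label{sandwich}
(E\otimes y)\,\pi(vx_3w)\,(E\otimes y')=E\otimes yM_{v,w}y'.
\end{equation}
Since the entries of $M$ span $k+F_1$, it follows that $E\otimes F\subseteq R$.

The vector $p_1$ generates $V\otimes F$ as an $R$-$F$-bimodule. Indeed, from $p_1$ we obtain all $p_w$, then the $s_v$ with $|v|=\ell$ because $M$ is invertible, and then the remaining $s_v$ and $o$. In the same way the coordinate functional $s_1^*$ generates the dual module: we obtain successively all $s_v^*$, the $p_w^*$ with $|w|=\ell$, the remaining $p_w^*$, and $o^*$. Hence $R(E\otimes F)R=\End(V)\otimes F$. So $\pi$ is surjective, and it maps the ideal $I$ generated by $x_3^2$ onto $\End(V)\otimes F$.

By \eqref{sandwich} some linear combination of the words $x_3^2vx_3wx_3^2$, which have length $n+2$, has the same image as $x_3^2$. Therefore $\pi(I\cap F_d)\subseteq\pi(I\cap F_{d+n})$ for all $d$. As $n$ is invertible modulo $e$, the lemma follows.
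\end{proof}

\begin{lemma}\label{choice}
Let $Z\subseteq F_{2\ell+1}$ be a subspace with $\dim Z<2^\ell$. Then $M$ can be chosen so that $\pi_M(Z)V_0=0$.
\end{lemma}

\begin{proof}
Put $q=2^\ell$. For $z\in Z$ we have $\pi_M(z)p_1=s_1\otimes\sum_{v,w}z_{v,w}M_{v,w}$, where $z_{v,w}$ is the coefficient of $vx_3w$ in $z$. Let $W$ be the space of all $B\in M_q(k)$ with $\sum_{v,w} z_{v,w}B_{v,w}=0$ for every $z\in Z$. Its codimension is less than $q$.

By Dieudonn\'e's theorem, a space of singular $q\times q$ matrices over any field has dimension at most $q^2-q$ (see \cite{Dieu}, \cite{Mesh}). So $W$ contains an invertible matrix $M_0$. Let $\mathcal N$ be the space of matrices supported in the upper right block of size $q/2$, so that $\mathcal N^2=0$. Since $q^2/4\geq q+3$, there are linearly independent $B_1,B_2,B_3\in\mathcal N$ with $M_0B_a\in W$. The matrix $M=M_0(1+B_1x_1+B_2x_2+B_3x_3)$ has the required properties.
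\end{proof}

\subsection{Conclusion of the proof}

We use induction on $m$, the case $m=0$ being trivial. Let $h'$ be obtained from $h$ by sending the variables of the last factor to zero. By induction there are $e$-surjective $\pi_1,\ldots,\pi_{m-1}$ which make $h'$ nilpotent. Then some power $g$ of $(\pi_1,\ldots,\pi_{m-1},id)(h)$ lies in $R\otimes F_+$, where $R$ is a matrix algebra over $T_{m-1}$. Let $c$ bound the degree of $g$ in each factor.

Follow each of $\pi_1,\ldots,\pi_{m-1}$ by a substitution $\pi_M$ of period $n_0$. These exist by Lemma~\ref{choice}, and the composites are $e$-surjective by Lemma~\ref{onto}. Let $g'$ be the new image of $g$ and let $Y$ be the span of $1$ and of its coefficients with respect to the last factor. By \eqref{slow} there is a polynomial $p$ such that
$$\dim Y^L\leq p(L)\,3^{(m-1)cL/n_0}.$$
Taking $n_0$ large we get $\dim Y^L=O((4/3)^L)$.

Apply Lemma~\ref{window} to $g'$ with $L=2\ell+1$. Then $\dim Z=O(\ell\,(16/9)^\ell)$. Choose $\ell$ such that $\dim Z<2^\ell$ and $2\ell+3$ is coprime to $e$, and let $\pi_m$ be the substitution given by Lemma~\ref{choice}. It is $e$-surjective and makes $g'$ nilpotent. Hence the image of $h$ is nilpotent. \qed

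\section{Auxiliary facts on graded substitutions}\label{sec:graded}

From now on $k$ is algebraically closed.

\begin{definition}
A {\bf graded substitution} of length $n$ is a substitution on a space $U=U_0\oplus\cdots\oplus U_{n-1}$, with $U_0=k$, of the form
$$\pi(x_a)=P_a\otimes1+\sum_bP_{ab}\otimes x_b .$$
Here $P_a$ maps $U_i$ to $U_{i+1}$ for $i<n-1$ and annihilates $U_{n-1}$, while $P_{ab}$ maps $U_{n-1}$ to $U_0$ and annihilates the other summands. We also require that the map $u:F_n\to F_1$ given by the action on $U_0$ be surjective.
\end{definition}

The composite of graded substitutions of lengths $n$ and $n'$ is graded of length $nn'$, with $U_i\otimes U'_j$ placed in degree $i+nj$. Every surjective linear map $u:F_n\to F_1$ comes from a graded substitution $\pi_u$. To see this take $U_i=F_i$, and let $x_a$ send a word $w$ to $x_aw$ if $|w|<n-1$ and to $1\otimes u(x_aw)$ if $|w|=n-1$. Thus, for a word $y$, one computes $\pi_u(y)w$ by dividing $yw$ into blocks of length $n$, starting from the right, and applying $u$ to the complete blocks.

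The next result is a variant, for a single matrix, of the main theorem of \cite{Sm}.

\begin{prop}\label{nilsquare}
Let $\Omega\supseteq k$ be any field and let $h$ be a square matrix over $T_2$ with zero constant term. There is a graded substitution $\pi$ such that $(\pi,\pi)(h)$ is nilpotent.
\end{prop}

\begin{proof}
Let $h'$ and $h''$ be the matrices over $T_1$ obtained by sending the variables of one factor to zero. For $h'\oplus h''$ the space $Z\subseteq F_L$ of Lemma~\ref{window} has polynomially bounded dimension. So for large $L$ there is a surjection $u_0:F_L\to F_1$ vanishing on $Z$, and $\pi_{u_0}$ makes $h'$ and $h''$ nilpotent. Modulo either of the ideals $F\otimes F_+$ and $F_+\otimes F$, the matrix $(\pi_{u_0},\pi_{u_0})(h)$ is block triangular with nilpotent diagonal blocks. Hence it has a power $g$ with entries in $\Omega\otimes F_+\otimes F_+$. It suffices to make $g$ nilpotent by a further graded substitution.

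Let $c$ bound the degree of $g$ in each factor. Let $L$ be large and let $\mathcal G$ be the set of bihomogeneous components of $g^L$. Their degrees in each factor lie between $L$ and $cL$. Put $n=10cL$. For a non-zero functional $\phi$ on $F_L$ define
$$u=id\otimes(x_1^*)^{\otimes(n-L-1)}\otimes\phi:\ F_n=F_1\otimes F_1^{\otimes(n-L-1)}\otimes F_L\to F_1,$$
where $x_1^*$ is the coefficient of $x_1$. This map is surjective.

We call the intervals $[jn,jn+L]$, $j\geq0$, {\it zones}, and we call a non-negative integer {\it clear} if it is not an interior point of a zone. For clear $d<d'$ let $u_{d,d'}:F_{d'-d}\to F$ be the tensor product of those constituents $id$, $x_1^*$, $\phi$ of $\cdots\otimes u\otimes u$ which act between the positions $d$ and $d'$, counted from the right. We impose the equations
\begin{equation}\label{quadratic}
(u_{d_1,d_1'}\otimes u_{d_2,d_2'})(\gamma)=0
\end{equation}
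whenever $\gamma$ is a product of at most three elements of $\mathcal G$, the four integers are clear, $\gamma$ has bidegree $(d_1'-d_1,d_2'-d_2)$, and $[d_1,d_1']$ contains a zone. Only the residues of $d_1,d_2$ modulo $n$ matter, and each of the two intervals contains at most one zone and at most one constituent $id$. So \eqref{quadratic} amounts to homogeneous equations over $k$, of degree one or two in the $3^L$ coordinates of $\phi$, and their number is bounded by a polynomial in $L$. For large $L$ they have a non-zero solution.

The matrix $g^{6nL}$ is a sum of products $\gamma_{6n}\cdots\gamma_1$ with $\gamma_i\in\mathcal G$. Let such a product act, through $(\pi_u,\pi_u)$, on a pair of words $w\otimes w'$. Let $(d_1(i),d_2(i))$ be the bidegree of $\gamma_i\cdots\gamma_1(w\otimes w')$. The interval $[d_1(2n),d_1(4n)]$ contains a zone. Let $i$ be the last index for which $d_1(i)$ is at most its left end, and let $i'$ be the first index for which $d_1(i')$ is at least its right end.

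Both $d_1$ and $d_2$ increase at each step by an amount between $L$ and $cL$. Hence $i'\leq i+2$, the value of $d_1$ is clear at $i-1,i,i',i'+1$, and $d_2$ fails to be clear for at most one of these four indices. Replacing $i$ by $i-1$, or $i'$ by $i'+1$, if necessary, we find that \eqref{quadratic} applies to $\gamma=\gamma_{i'}\cdots\gamma_{i+1}$. The letters of $\gamma$ lie in complete blocks, so the product annihilates $w\otimes w'$. Therefore $(\pi_u,\pi_u)(g^{6nL})=0$.
\end{proof}

We call a matrix over $F\otimes F$ {\it bihomogeneous} if its rows and columns can be given weights in $\{0,1\}^2$ so that every entry lies in $F_d\otimes F_{d'}$, where $(d,d')$ is the weight of its row minus the weight of its column. Here $F_{-1}=0$.

\begin{lemma}\label{bihom}
If $S$ is bihomogeneous and $\pi_M$ is any substitution from Subsection~\ref{sub:trie}, then $(\pi_M,\pi_M)(S)$ is split.
\end{lemma}

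\begin{proof}
The matrix $(\pi_M,\pi_M)(S)$ is a direct sum of matrices indexed by $(i,j)\in(\Z/n)^2$. In the summand $(i,j)$ a row or column of weight $(\varepsilon,\varepsilon')$ contributes the space $V_{i+\varepsilon}\otimes V_{j+\varepsilon'}$. The variables of the first factor occur only if $i=\ell$. In that case identify $V_{\ell+1}\otimes F$ with $V_\ell\otimes F$ by means of $M$, in all rows and columns with $\varepsilon=1$. The entries of degree zero in the first factor are unchanged, while $x_1,x_2,x_3$ now act in the first factor as $0,0,1$. Doing the same in the second factor, we obtain a matrix over $k$.
\end{proof}

\section{The tensor square}\label{sec:square}

\begin{theorem}\label{diagonal}
For every $f\in M_r(F\otimes F)$ there is a full substitution $\psi$ such that $(\psi,\psi)(f)$ is equivalent to a bihomogeneous matrix.
\end{theorem}

\begin{proof}
Let $c\geq1$ bound the total degree of $f$. The proof has five steps.

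\medskip
{\it Step 1.} We choose a graded substitution which works for all sufficiently general representations.

By Lemma~\ref{maximal}, for some $N$ the maximal pairs $(X,Y)$ of triples of $N\times N$ matrices form a non-empty open set. Substitute $X_a\otimes1+1\otimes x_a$ for $x_a$ in the first factor of $f$, and $Y_a\otimes1+1\otimes x_a$ in the second. Write the result as $f(X,Y)+f_+(X,Y)$, where $f_+$ has zero constant term.

Let $\xi,\eta$ be independent generic triples. Choose reflexive inverses $Q'$ of $f(\xi,\eta)$ over $k(\xi,\eta)$ and $Q''$ of $f(\xi,\xi)$ over $k(\xi)$. By Proposition~\ref{nilsquare} there are a graded substitution $\pi$ and an integer $\nu\geq1$ such that
\begin{equation}\label{nu}
(\pi,\pi)\big(Q'f_+(\xi,\eta)\oplus Q''f_+(\xi,\xi)\big)^\nu=0 .
\end{equation}
Following $\pi$ by another graded substitution, we may assume that its length $n$ exceeds $3\nu c$. We keep the notation $U$, $P_a$, $P_{ab}$, $u$ for $\pi$.

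\medskip
{\it Step 2.} We define $\psi$, up to the choice of some scalars.

Fix $\ell\geq4$ such that
\begin{equation}\label{many}
3^\ell>\big(rN^2(\dim U)^2\big)^2 .
\end{equation}
Let $\Gamma$ be the following directed graph. It has two vertices $z_0,z_1$, an edge $e_0$ from $z_1$ to $z_0$, and, for every $w\in\{1,2,3\}^\ell$, a {\it branch} of $\ell$ edges from $z_0$ to $z_1$. The branches have disjoint interiors. Every edge $e$ gets a label $(\lambda_{e,1},\lambda_{e,2},\lambda_{e,3})$. The label of $e_0$ is $(x_1,x_2,x_3)$. The label of the $i$-th edge of the branch $w$ is the standard basis vector with index $w_i$, multiplied for $i=1$ by a scalar $\mu_w$. These scalars will be chosen in Step 4, not all zero, and the branches with $\mu_w=0$ will then be deleted.

To every vertex $z$ attach a triple $X^z$ of $N\times N$ matrices over $k$, in such a way that $Q''$ is defined at every $X^z$ and, for $z\neq z'$, the pair $(X^z,X^{z'})$ is maximal and $Q'$ is defined at it. These are finitely many non-empty open conditions. On $k^N\otimes U\otimes k^\Gamma$, where $k^\Gamma$ has the vertices as a basis, put
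$$\psi(x_a)=\sum_zX^z_a\otimes1\otimes E_{zz}+1\otimes P_a\otimes1+\sum_{e:z\to z'}\sum_b(1\otimes P_{ab}\otimes E_{z'z})\,\lambda_{e,b}.$$
We refer to the second and third terms as {\it moves}. A move of the latter kind crosses an edge.

The substitution $\psi$ is full. Indeed, let $\lambda$ be the diagonal matrix coefficient at a basis vector of $k^N\otimes U_0\otimes z_0$. Starting there, one needs $L=(\ell+1)n$ moves to go once around $\Gamma$. The map $\theta:F_L\to F_1$ recording these moves is $u^{\otimes(\ell+1)}$ followed by $id\otimes\chi$, where $\chi$ is the non-zero functional on $F_\ell$ with coordinates $\mu_w$. So $\theta$ is surjective. For $y\in F_{jL}$ the element $(\lambda\otimes id)\psi(y)$ equals $\theta^{\otimes j}(y)$ plus terms of degree less than $j$. By induction on $j$, the map $(\lambda\otimes id)\psi$ is surjective.

\medskip
{\it Step 3.} We determine the shape of the Schur complement.

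Write $(\psi,\psi)(f)=g_0+g_1$, where $g_0$ collects the terms without moves. It is block diagonal, with blocks $f(X^z,X^{z'})\otimes1_{U\otimes U}$. The values of $Q'$ and $Q''$ give a block diagonal reflexive inverse $Q$ of $g_0$. Decompose $g_1=\sum g_{\alpha,\alpha'}$ according to the paths $\alpha,\alpha'$ of $\Gamma$ traversed in the two factors, a vertex being a path of length zero. Every term involves at most $c$ moves. Specializing \eqref{nu} and taking constant terms, we obtain
\begin{equation}\label{local}
(Qg_{z,z'})^\nu=0\quad\hbox{for all vertices }z,z'.
\end{equation}

\begin{claim}\label{short}
A product $g_{\alpha_j,\alpha_j'}Q\cdots Qg_{\alpha_1,\alpha_1'}$ vanishes if one of the two concatenated paths has length at least two. Moreover, $Qg_1$ is nilpotent.
\end{claim}

For the first assertion we may assume that $j$ is minimal. Then at most two of the first $j-1$ factors cross an edge. If the product is non-zero, \eqref{local} gives $j-1\leq3(\nu-1)+2$, so there are at most $3\nu c<n$ moves. But crossing two edges requires at least $n+1$ moves. This proves the first assertion. Consequently at most two factors of a non-zero product cross an edge, and the second assertion follows from \eqref{local}.

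\medskip
By Lemma~\ref{schur}, $(\psi,\psi)(f)$ is equivalent to $I_t\oplus S$. The rows and the columns of $S$ are divided into blocks indexed by pairs of vertices, each of size at most $rN^2(\dim U)^2$. Collecting the terms of \eqref{series} according to the concatenated paths, we get $S=\sum S_{\alpha,\alpha'}$, where $\alpha,\alpha'$ have length at most one. The term $S_{\alpha,\alpha'}$ lies in the column given by the initial vertices and in the row given by the terminal vertices. It depends only on the triples and labels along $\alpha$ and $\alpha'$. It is linear in the label of $\alpha$ if $\alpha$ is an edge, and likewise for $\alpha'$.

\begin{claim}\label{disjoint}
If $\alpha$ and $\alpha'$ have no common vertex, then $S_{\alpha,\alpha'}=0$.
\end{claim}

By linearity we may assume that the labels are scalar. Repeat the construction of $\psi$ with the graph $\alpha$ in the first factor and the graph $\alpha'$ in the second. This gives two finite dimensional representations of $F$. All the pairs $(X^z,X^{z'})$ which occur are maximal, so the corresponding $g_0$ already has maximal normalized rank. Hence the corresponding Schur complement is zero, and $S_{\alpha,\alpha'}$ is one of its blocks. This proves the claim.

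\medskip
Suppose that $\alpha$ and $\alpha'$ meet and are not the same edge. Then they have exactly one common vertex $z$. This vertex is determined by the initial vertices $y,y'$. It is $y$ if $y=y'$, and otherwise it is the only vertex that can be reached from both $y$ and $y'$ by a path of length at most one. In the same way $z$ is determined by the terminal vertices. We say that the corresponding column and row {\it belong} to $z$. Ignoring the remaining rows and columns, which are zero, we have
\begin{equation}\label{shape}
S=\bigoplus_zS_z+\sum_eS_{e,e},
\end{equation}
where $S_z$ involves only the rows and columns belonging to $z$. For an edge $e:z\to z'$ the term $S_{e,e}$ lies in the column $(z,z)$ and the row $(z',z')$.

\medskip
{\it Step 4.} We choose the scalars $\mu_w$ so that the contributions of the branches cancel.

Suppose for the moment that $\mu_w=1$. Let $D_w$ be the submatrix of $S$ formed by the rows and columns belonging to interior vertices of the branch $w$. Let $b_w$ and $c_w$ be the terms $S_{e,e}$ for its first and last edge. These three matrices have entries in $k$ and do not depend on the other branches. By \eqref{shape}, $D_w$ is linked to the rest of $S$ only by $b_w$, in the column $(z_0,z_0)$, and by $c_w$, in the row $(z_1,z_1)$.

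Choose reflexive inverses $D_w^+$. The matrices $c_wD_w^+b_w$ all lie in the block with column $(z_0,z_0)$ and row $(z_1,z_1)$, so by \eqref{many} they are linearly dependent. Taking square roots, we find scalars $\mu_w$, not all zero, with
\begin{equation}\label{cancel}
\sum_w\mu_w^2\,c_wD_w^+b_w=0 .
\end{equation}
Use these scalars and delete the branches with $\mu_w=0$. Let $z$ be the first interior vertex of a remaining branch $w$. The scalar $\mu_w$ multiplies $b_w$ by $\mu_w^2$ and leaves $c_w$ unchanged. In $D_w$ it multiplies the columns $(z_0,z)$ and $(z,z_0)$ by $\mu_w$, which we undo by rescaling these columns. Thus $S$ is equivalent to
$$\begin{pmatrix}D&B\\C&S'\end{pmatrix},\qquad D=\bigoplus_wD_w,\quad B=(\mu_w^2b_w)_w,\quad C=(c_w)_w,$$
where $S'=(S_{z_0}\oplus S_{z_1})+S_{e_0,e_0}$. Put $D^+=\bigoplus_wD_w^+$ and choose bases in which both $D$ and $D^+$ consist of an identity block and zero blocks. Eliminating the identity block changes $S'$ by $CD^+B$, which is zero by \eqref{cancel}. Hence $S$ is equivalent to the direct sum of an identity matrix and
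$$S''=\begin{pmatrix}0&B'\\C'&S'\end{pmatrix}.$$
Here $B'$ and $C'$ are matrices over $k$, with $B'$ supported in the column $(z_0,z_0)$ and $C'$ in the row $(z_1,z_1)$.

\medskip
{\it Step 5.} We check that $S''$ is bihomogeneous.

Give the rows and columns $(z_0,z_1)$ the weight $(1,0)$, and the rows and columns $(z_1,z_0)$ the weight $(0,1)$. Give the weight $(0,0)$ to the other rows and columns belonging to $z_1$ and to the columns of $C'$. Give the weight $(1,1)$ to the other rows and columns belonging to $z_0$ and to the rows of $B'$.

A term $S_{\alpha,\alpha'}$ has degree one in the first factor if $\alpha=e_0$, and degree zero otherwise. The same holds for $\alpha'$ and the second factor. For the terms of $S_{z_0}$, $S_{z_1}$ and $S_{e_0,e_0}$ this bidegree is the weight of the row minus the weight of the column. The entries of $B'$ and $C'$ are constant and join equal weights. So $S''$ is bihomogeneous, and so is its direct sum with an identity matrix.
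\end{proof}

\begin{proof}[Proof of Theorem C]
Take $k=K$. We construct a direct system
$$F=M_{n_0}(F)\to M_{n_1}(F)\to M_{n_2}(F)\to\cdots$$
whose maps are substitutions applied entrywise. Each $M_{n_j}(F)\otimes M_{n_j}(F)$ is a countable matrix algebra over $F\otimes F$, so by a diagonal enumeration we can treat every element of every one of these algebras at some later stage. To treat an element, we apply the full substitution given by Theorem~\ref{diagonal} for its current image, and then a substitution $\pi_M$. By Lemma~\ref{bihom} the element becomes split.

Let $A$ be the direct limit, which has countable dimension. Every element of $A\otimes A$ is equivalent to an element of a unital matrix subalgebra over $K$. Hence $A\otimes A$ is regular and simple, and so $A$ is simple.

Let $A^{(j)}$ be the direct limit obtained by starting from $F$ and omitting the first $j$ substitutions, and let $B_j\neq0$ be the image of $F$ in $A^{(j)}$. The next substitution identifies $B_j$ with a subalgebra of a matrix algebra over $B_{j+1}$. Since all our substitutions are full, there is a linear surjection $B_j\to B_{j+1}$. When the substitution is $\pi_M$, Lemma~\ref{onto} shows that $B_j$ is the whole matrix algebra, so $\dim B_j\geq4\dim B_{j+1}$. This happens for infinitely many $j$. Therefore the three-generated subalgebra $B_0$ of $A$ is infinite dimensional.
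\end{proof}

\end{document}
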